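\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\GG{\mathbf{G}}
\def\B{\mathbb{B}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\bG{\overline{\Gamma}}
\def\bF{\overline{F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Acyclic roots of the canonical bundle]{On acyclic roots of the canonical bundle for fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
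Galkin, Katzarkov, Mellit and Shinder conjectured that if the canonical bundle of a fake projective plane has a cubic root, then it has an acyclic one. We prove this conjecture. Outside two of the fifty conjugate pairs of fake projective planes we show that \emph{every} cubic root is acyclic. We also extend the vanishing theorem of Galkin, Karzhemanov and Shinder for twisted roots from planes with at least $9$ automorphisms to all planes with a non-trivial automorphism. The main tool is a vanishing theorem for automorphic line bundles of small weight on $p$-adically uniformized varieties. It holds in any dimension and proves the conjecture for some fake projective fourfolds as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

\subsection{An overview}
Let $X$ be a compact quotient of the complex ball $\B^{n-1}$ and let $\OO_X(1)$ be an $n$-th root of $\omega_X$. Hirzebruch proportionality \cite{Hirzebruch} matches $\OO_X(j)$ with $\OO(-j)$ on $\P^{n-1}$, so $\chi(\OO_X(j))=0$ for $0<j<n$. On the projective space these bundles are \emph{acyclic}: all their cohomology vanishes, including $H^0$. On $X$ they lie outside the range of Kodaira's theorem, and their sections are the automorphic forms of small weight.

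Suppose that $X$ has the Betti numbers of $\P^{n-1}$ and that $\omega_X$ has an $n$-th root. S.~Galkin, L.~Katzarkov, A.~Mellit and E.~Shinder \cite{GKMS} conjectured that the root can be chosen so that $\OO_X,\OO_X(-1),\dots,\OO_X(1-n)$ is an exceptional collection. Equivalently, the $\OO_X(j)$ with $0<j<n$ should be acyclic. For a fake projective plane $S$ this amounts to $H^0(S,\OO_S(2))=0$, by Serre duality.

There are $50$ conjugate pairs of fake projective planes \cite{PY,PYadd,CS}. For the six pairs whose automorphism group $A_S$ has order at least $9$, S.~Galkin, I.~Karzhemanov and E.~Shinder \cite{GKS} proved that $H^0(S,\OO_S(2)\otimes\varepsilon)=0$ for all $A_S$-invariant torsion line bundles $\varepsilon$ (see also \cite{GKMS,Keum}). N.~Fakhruddin \cite{Fakhruddin} proved the conjecture for the three pairs uniformized by torsion-free $2$-adic lattices. C.-J.~Lai and S.-K.~Yeung \cite{LY} treat $15$ pairs with $A_S\neq1$, including the first six.

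In Theorem~\ref{theorem:main} we prove \emph{the conjecture for all fake projective planes}. Outside two pairs we prove it for every cubic root, which is the form it takes in \cite{GKS}. We extend the twisted vanishing of \cite{GKS} to all $A_S\ne1$, for twists of order prime to $3$. We also construct exceptional collections on eight planes that have no cubic root. In dimension four the conjecture follows for some of the fake projective spaces of G.~Prasad and S.-K.~Yeung (Corollary~\ref{cor:fourfolds}).

Two stronger statements remain open. On the two remaining pairs we obtain only one acyclic root. We also do not settle Fakhruddin's expectation that all line bundles of degree $1$ and $2$ are acyclic.

\subsection{Structure of the paper}
Section~\ref{section:drinfeld} proves the vanishing theorem for quotients of the Drinfeld space. Section~\ref{section:ball} carries it over to ball quotients and computes the Galois action on cubic roots. Section~\ref{section:covers} bounds linear systems on abelian covers of an arbitrary fake projective plane. The classification enters only in Section~\ref{section:main}, where the main theorem is proved.

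\subsection{Methods and relation with other works}
Every fake projective plane is commensurable with a ball quotient that has a $p$-adic uniformization \cite{Varshavsky,RZ}. The idea of attacking the conjecture with $p$-adic uniformization and Galois conjugates of a cubic root is due to Fakhruddin. His proof is a computation on one irreducible special fibre over $\F_2$. We work instead on the formal model of the Drinfeld space itself, so that the lattice, its torsion and the residue field play no role. Equivariant integral structures on automorphic bundles over this model were introduced by E.~Grosse-Kl\"onne \cite{GK1,GK2}, and for curves our vanishing goes back to \cite{GK1}.

This handles congruence lattices that are maximal at the uniformizing place. For most of the other planes we show that a space of sections has dimension divisible by $3$ and at most $2$. This is the mechanism of \cite{GKS}, where divisibility comes from a Heisenberg group. Here a Galois automorphism can take the place of one of its two generators. For the last two pairs we show that nine curves of degree $2$ in suitable classes cannot coexist. A strategy of this kind, for invariant curves, is used in \cite{LY}.

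\section{Acyclic line bundles on quotients of the Drinfeld space}
\label{section:drinfeld}

Let $F$ be a finite extension of $\Q_p$ with ring of integers $R$. Let $\Omega\subset\P^{n-1}_F$ be the complement of all $F$-rational hyperplanes. We recall the construction of its formal model $\widehat\Omega$ (see \cite{Mustafin,Kurihara}, \cite[Section 6]{Ito}, and \cite{Mumford} for $n=3$). There is a sequence
\[\cdots\to P_2\to P_1\to P_0=\P^{n-1}_R\]
of blow-ups whose centres are smooth irreducible subvarieties of the special fibres, of codimension at least $2$ in $P_i$. Each $P_i$ is regular, and its special fibre is a reduced simple normal crossing divisor. Each component is met by only finitely many centres.

In the limit one obtains $\widehat\Omega$. Its special fibre $\Omega_0$ is a locally finite union of smooth projective components $B_v$. The action of $PGL_n(F)$ on $\Omega$ extends to $\widehat\Omega$.

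Let $a(v)$ be the multiplicity of $B_v$ in the relative canonical divisor of $P_i\to P_0$. Suppose that $B_v$ is the exceptional divisor over a centre of codimension $c+1$. Since the new special fibre is reduced, this centre is contained in exactly one component $B_u$. Thus
\[a(v)=a(u)+c.\]
No later centre equals $B_u\cap B_v$, so $B_u$ and $B_v$ still meet in $\Omega_0$. Hence $a(v)$ is at least the distance from $B_v$ to the initial component in the dual graph, and the divisor $W_m:=\sum_{a(v)\le m}B_v$ has finitely many components.

Fix $0<j<n$. For a function $\phi:\Z_{\ge0}\to\Z$ consider, on each $P_i$ and on $\widehat\Omega$, the line bundle
\[\LL_\phi:=\OO(-j)\Big(\sum_v\phi(a(v))B_v\Big),\]
where $\OO(-j)$ is pulled back from $P_0$.

\begin{lemma}\label{lemma:blowup}
If $\phi(t+1)-\phi(t)\in\{0,1\}$ for all $t$, then $\LL_\phi$ is acyclic on every $P_i$.
\end{lemma}

\begin{proof}
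On $P_0$ we have $\LL_\phi\simeq\OO(-j)$, which is acyclic. Let $\pi:P_{i+1}\to P_i$ and $u,v,c$ be as above. On $P_{i+1}$ our bundle equals $(\pi^*\LL_\phi)(eB_v)$, where $e=\phi(a(u)+c)-\phi(a(u))$ satisfies $0\le e\le c$. The divisor $B_v$ is a $\P^c$-bundle over the centre, and $\OO(-1),\dots,\OO(-c)$ are acyclic on $\P^c$. So $R\pi_*\OO(eB_v)=R\pi_*\OO=\OO$, and the projection formula completes the induction.
\end{proof}

From now on $\phi(t):=\lfloor jt/n\rfloor$ and $\LL:=\LL_\phi$.

\begin{lemma}\label{lemma:lattice}
The natural action of $SL_n(F)$ on $\OO(-j)|_\Omega$ extends to $\LL$, and $\LL|_{\Omega_0}$ is acyclic.
\end{lemma}

\begin{proof}
An element $g\in SL_n(F)$ identifies $g^*\OO(-1)$ with $\OO(-1)(\sum b(v)B_v)$ for some integers $b(v)$. It preserves the relative dualizing sheaf $\OO(-n)(\sum a(v)B_v)$, so $nb(v)+a(gv)=a(v)$. This gives $jb(v)+\phi(a(gv))=\phi(a(v))$, that is, $g^*\LL=\LL$.

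Let $m$ be a multiple of $n$. Define $\phi_m(t)$ to be $\phi(t)-1$ for $t\le m$ and $\phi(t)$ for $t>m$. Since $j<n$, we have $\phi(m+1)=\phi(m)$. So Lemma~\ref{lemma:blowup} applies to both $\phi$ and $\phi_m$. The exact sequence
\[0\to\LL_{\phi_m}\to\LL_\phi\to\LL|_{W_m}\to0\]
on $P_i$, $i\gg0$, shows that $\LL|_{W_m}$ is acyclic.

Cover $\Omega_0$ by affine open sets. Each of them lies in some $W_m$. Hence the \v Cech complex of $\LL|_{\Omega_0}$ is the inverse limit of the \v Cech complexes of the $\LL|_{W_m}$. These are exact and the transition maps are surjective, so the limit is exact.
\end{proof}

Let $\Gamma\subset PGL_n(F)$ be a discrete cocompact subgroup. By residual finiteness it has a normal subgroup $\Gamma'$ of finite index such that $\gamma B_v\cap B_v=\emptyset$ for all $v$ and all $1\ne\gamma\in\Gamma'$. Then $\widehat\Omega/\Gamma'$ is the completion of a flat projective $R$-scheme \cite{Mustafin,Kurihara}. We write $[\Omega/\Gamma]$ for the quotient stack of its generic fibre by $\Gamma/\Gamma'$, with scalars extended to $\bF$.

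By a \emph{lifting} of $\Gamma$ we mean a homomorphism $s:\Gamma\to GL_n(\bF)$ which induces the inclusion into $PGL_n$ and has $\det s$ of finite order. A lifting descends $\OO(-1)$ to a line bundle $L_s$ on $[\Omega/\Gamma]$. If $\det s=1$, then $L_s^n$ is the canonical bundle. Throughout we identify characters with the line bundles they define.

\begin{theorem}\label{theorem:drinfeld}
For every lifting $s$, every character $\psi$ of $\Gamma$ of finite order and all $0<j<n$, the line bundle $L_s^j\otimes\psi$ on $[\Omega/\Gamma]$ is acyclic.
\end{theorem}

\begin{proof}
Pullback to a finite \'etale cover is injective on cohomology, so we may shrink $\Gamma$. As $F^*/F^{*n}$ and $\mu_n$ are finite, we may assume that $\psi=1$, $s(\Gamma)\subset SL_n(F)$ and $\Gamma=\Gamma'$. Then $\LL$ descends to a model of $L_s^j$ on $\widehat\Omega/\Gamma$. By Lemma~\ref{lemma:lattice} and the Cartan--Leray spectral sequence
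\[H^a(\Gamma,H^b(\Omega_0,\LL))\Longrightarrow H^{a+b}(\Omega_0/\Gamma,\LL),\]
this model is acyclic on the special fibre. By semicontinuity it is acyclic on the generic fibre.
\end{proof}

\section{Ball quotients, liftings and Galois conjugation}
\label{section:ball}

\subsection{Uniformization}
Let $n$ be an odd prime, $k$ a totally real number field and $\ell$ a totally imaginary quadratic extension of $k$. Let $\DD$ be a central division algebra of degree $n$ over $\ell$ with an involution of the second kind. Assume that the involution has signature $(n-1,1)$ at one real place and is definite at the others, and let $\GG$ be its adjoint unitary group.

Assume also that a finite place $v$ of $k$ splits in $\ell$, and that $\DD$ has invariants $\pm1/n$ at the two places above $v$. Put $F:=k_v$ and let $\mathbb A^v$ be the ring of finite adeles of $k$ away from $v$. Let $\GG'$ be the adjoint unitary group of the algebra with involution that is definite at all real places, split at $v$, and isomorphic to the given one at the other finite places. Thus $\GG'(F)=PGL_n(F)$.

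\begin{theorem}[{see \cite[Main Theorem]{Varshavsky}}]\label{theorem:var}
There are identifications $\bF\simeq\C$ and $\GG'(\mathbb A^v)\simeq\GG(\mathbb A^v)$ with the following property. For a compact open subgroup $K\subset\GG(\mathbb A^v)$ put $\Pi_K:=\GG(k)\cap K$ and $\Gamma_K:=\GG'(k)\cap K$. Then
\[Y_K:=[\B^{n-1}/\Pi_K]\simeq[\Omega/\Gamma_K],\]
compatibly with inclusions of the groups $K$.
\end{theorem}

In loc.\ cit.\ this is stated as a Hecke-equivariant isomorphism of towers for the groups of similitudes. Our form is obtained by dividing by the centre and by the factor at $v$, and choosing a compatible system of connected components.

The reduced norm defines homomorphisms $\delta$ from $\GG(k)$ and $\GG'(k)$ to $\ell^*/\ell^{*n}$. They have finite image on the finitely generated groups $\Pi_K$ and $\Gamma_K$. An element of $\ell^*$ that is not an $n$-th power fails to be one in infinitely many completions. Hence finitely many local conditions on the reduced norm cut out an open normal subgroup $K_1\subset K$ with
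\begin{equation}\label{eq:K1}
\Pi_{K_1}=\Pi_K\cap\ker\delta,\qquad \Gamma_{K_1}=\Gamma_K\cap\ker\delta\subset PSL_n(F).
\end{equation}
The normalizer in $\GG(k)$ of a principal arithmetic subgroup, in the sense of \cite{PY}, has the form $\Pi_K$. The image of the principal subgroup itself is then $\Pi_{K_1}$.

\subsection{The standard root}
Suppose that $\mu_n(F)=1$. The map $x^n\mapsto x$ extends to a homomorphism $r:F^*\to\bF^*$, since $\bF^*$ is divisible. Then $s(g):=g/r(\det g)$ lifts the whole group $PGL_n(F)$ to $SL_n(\bF)$. We denote by $L$ the resulting $n$-th root of the canonical bundle on each $Y_K$. We use the same letter for its pullback to any cover. Theorems~\ref{theorem:drinfeld} and \ref{theorem:var} give the following.

\begin{corollary}\label{cor:ball}
If $\mu_n(F)=1$, then $L,\dots,L^{n-1}$ are acyclic on $Y_K$ for every $K$.
\end{corollary}

The fake projective fourfolds of \cite[Section 5]{PY4} are quotients by principal arithmetic subgroups. For them $\ell=\Q(\sqrt{-7})$ and $\DD$ has invariants $\pm a/5$ above $2$. Since $\mu_5(\Q_2)=1$, we obtain:

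\begin{corollary}\label{cor:fourfolds}
The conjecture of \cite{GKMS} holds for the fake projective fourfolds of \cite[Section 5]{PY4} with $a\equiv\pm1\pmod 5$.
\end{corollary}

\subsection{Galois conjugation}\label{subsection:galois}
Let $n=3$ and $\mu_3(F)=1$. Assume that $\Pi_K$ contains an element of order $3$ and that $[\Pi_K:\Pi_{K_1}]=3$. Put $Y:=Y_K$ and $Y_1:=Y_{K_1}$. All stacks $[\Omega/\Gamma]$ are defined over $F$, so $\Gal(\bF/F)$ acts on their vector bundles and preserves the dimensions of cohomology.

\begin{lemma}\label{lemma:theta}
There is $\theta\in\Gal(\bF/F)$ fixing all roots of unity such that $\theta^*L\simeq L\otimes\kappa$, where $\kappa$ is a character of order $3$ defining the cover $Y_1\to Y$.
\end{lemma}

\begin{proof}
Some point of $Y$ has an automorphism of order $3$. So some $\gamma\in\Gamma_K$ of order $3$ fixes a point $z\in\Omega(\bF)$. Represent $\gamma$ by $g\in GL_3(F)$, so that $g^3=c\in F^*$.

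Suppose that $c$ is a cube, and rescale $g$ to get $c=1$. Then $z$ lies in $\ker(g-1)$ or in $\ker(g^2+g+1)$. Both are proper $F$-rational subspaces, the second one because its dimension is even. This contradicts $z\in\Omega$. Thus $x^3-c$ is irreducible and $\det g=c$.

As $\mu_3(F)=1$, the extension $F(\sqrt[3]c)/F$ is not Galois. So it lies in no cyclotomic extension, and some $\theta$ fixes all roots of unity and moves $\sqrt[3]c$. The liftings $s$ and $\theta\circ s$ differ by the character $h\mapsto\theta(\sqrt[3]{\det h})/\sqrt[3]{\det h}$. It is non-trivial on $\gamma$, and trivial on $\Gamma_{K_1}$ by \eqref{eq:K1}.
\end{proof}

Call a vector bundle \emph{steady} if its isomorphism class is fixed by $\theta^m$ for some $m$ prime to $3$. Tensor products of steady bundles are steady.

\begin{proposition}\label{prop:galois}
\begin{enumerate}
\item If $E$ is a steady bundle on $Y$, then $h^0(Y_1,L^2\otimes E)$ is divisible by $3$.
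\item For every open $K'\subset K$, torsion line bundles of order prime to $3$ on $Y_{K'}$ are steady.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $H^0(Y_1,L^2\otimes E)=\bigoplus_{i=0}^2H^0(Y,L^2\otimes E\otimes\kappa^i)$. By Lemma~\ref{lemma:theta}, $\theta^m$ permutes the three bundles on the right cyclically.

(2) Let $\varepsilon$ have order $m$ prime to $3$ and be defined over a finite Galois extension $F'/F$. By \cite{Junger}, line bundles on $\Omega_{F'}$ are trivial. Moreover $\OO(\Omega_{F'})^*/F'^*$ is the group of $\Z$-valued measures of mass zero on the set of $F$-rational hyperplanes. It does not depend on $F'$, so $\theta$ acts on it trivially.

Therefore $\varepsilon$ is given by a cocycle $c$ of $\Gamma_{K'}$ with values in $\OO(\Omega_{F'})^*$, and $\psi:=\theta(c)/c$ is a character. It has finite order, because $\Gamma_{K'}$ has Kazhdan's property (T), and so it is fixed by $\theta$. Now $\theta^*\varepsilon\simeq\varepsilon\otimes\psi$ implies $\psi^m\simeq\OO$ and $(\theta^m)^*\varepsilon\simeq\varepsilon\otimes\psi^m\simeq\varepsilon$.
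\end{proof}

\section{Linear systems of small degree on abelian covers}
\label{section:covers}

Let $S$ be any fake projective plane. Normalize the degree $\Pic S\to\Z$ by $\deg\omega_S=3$. A line bundle on a cover of $S$ has degree $\alpha\in\Q$ if it is numerically $\alpha/3$ times the pullback of $\omega_S$. We use the following facts from \cite{GKS}.
\begin{itemize}
\item[(a)] Every abelian \'etale cover of $S$ is regular.
\item[(b)] A line bundle of degree $3$ on $S$ has $h^0=1$, except for $\omega_S$, which has $h^0=0$.
\item[(c)] A line bundle on $S$ has $h^0=3$ in degree $4$. Consequently $h^0\le2$ in degree $2$ and $h^0\le1$ in degree $1$.
\end{itemize}

\begin{lemma}\label{lemma:double}
A line bundle $M$ of degree $2$ on a connected \'etale double cover $f:Z\to S$ has $h^0(Z,M)\le2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the covering involution, and suppose that $|M|$ contains a net. The map $C\mapsto f_*C$ from this net to $|\Nm M|=\P^2$ is given by quadratic forms without common zeros, so it has degree $4$. On the other hand, if $C$ is an irreducible curve, then $C$ and $\sigma C$ are the only effective divisors with direct image $f_*C$. Hence the general member of the moving part of the net is reducible.

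By Bertini's theorem and (a), the net is composed with a linear pencil whose general member $C$ is irreducible, and $M(-2C)$ is effective. Thus $\deg f_*C\le2$. The direct image maps this pencil to $|f_*C|$, again by quadratic forms without common zeros. By (c) we get $\deg f_*C=2$ and $|f_*C|=\P^1$, and the map has degree $2$.

It follows that $\sigma$ preserves the pencil. So $\OO_Z(C)$ is the pullback of a line bundle of degree $1$, and the pencil is spanned by two $\sigma$-eigensections $t_0,t_1$. Then $t_0^3$ and $t_0t_1^2$ descend to independent sections of one line bundle of degree $3$ on $S$. This contradicts (b).
\end{proof}

\begin{corollary}\label{cor:triple}
If $T\to S$ is a connected non-Galois \'etale triple cover and $M\in\Pic S$ has degree $2$, then $h^0(T,M)\le h^0(S,M)+2$.
\end{corollary}

\begin{proof}
The direct image of $\OO_T$ is $\OO_S\oplus f_*\tau$, where $f:Z\to S$ is the discriminant double cover and $\tau\in\Pic Z$ has order $3$.
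\end{proof}

For the rest of this section $\widetilde S\to S$ is a connected \'etale Galois cover with group $A=(\Z/3)^2$.

\begin{lemma}\label{lemma:invariant}
An $A$-invariant line bundle $M$ on $\widetilde S$ with $h^0(M)\ge2$ has degree at least $2$.
\end{lemma}

\begin{proof}
Since $H^2(\widetilde S,\Q)^A=H^2(S,\Q)$, the bundle has a degree $\alpha>0$. Its self-intersection is $9\alpha^2$, so $3\alpha\in\Z$. Lift two generators of $A$ to automorphisms of $M$ of order $3$.

If the lifts commute, then $M$ descends to $S$ and $\alpha\in\Z$. For $\alpha=1$ the cubes of two independent eigensections would contradict (b).

Otherwise the lifts generate the Heisenberg group $H_3$ of order $27$, whose centre acts by non-trivial scalars. All $H^i(M)$ are then sums of irreducible $3$-dimensional representations. So $3$ divides $\chi(M)=(3\alpha-3)(3\alpha-6)/2$, and again $\alpha\in\Z$.

Suppose that $\alpha=1$, and let $t_0,t_1,t_2$ be the standard basis of an irreducible summand of $H^0(M)$. The sections $t_0^3+t_1^3+t_2^3$ and $t_0t_1t_2$ are invariant, hence linearly dependent by (b). Thus $(t_0:t_1:t_2)$ maps $\widetilde S$ to a member of the Hesse pencil, which is a smooth cubic or a triangle. The first case contradicts (a). The second contradicts the linear independence of the $t_i$.
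\end{proof}

\begin{proposition}\label{prop:nine}
Let $\Theta\simeq(\Z/3)^2$ be a subgroup of $\Pic S$ and let $M\in\Pic S$ have degree $2$. Then $H^0(S,M\otimes\tau)=0$ for some $\tau\in\Theta$.
\end{proposition}

\begin{proof}
Suppose not, and let $\widetilde S$ be the cover defined by $\Theta$. One section of each $M\otimes\tau$ gives an $A$-equivariant rational map from $\widetilde S$ onto a non-degenerate subvariety $V\subset\P^8$. By (c), its Hilbert function satisfies $h_V(2)\le h^0(\widetilde S,M^2)=27$. Let $X$ be the minimal resolution of the normalization of $V$, and let $H$ be the hyperplane class on $X$. The group $A$ acts on $X$, and $H^1(X,\OO_X)=0$ by (a).

It is enough to find an $A$-invariant divisor class $D$ on $X$ with
\begin{equation}\label{eq:split}
h^0(D)\ge2,\qquad h^0(H-D)\ge2.
\end{equation}
Indeed, the pullbacks of $D$ and $H-D$ to $\widetilde S$ have degrees with sum at most $2$, which contradicts Lemma~\ref{lemma:invariant}.

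If $X$ is a curve, then $X=\P^1$ and we take for $D$ the class of a point. Let $X$ be a surface, and put $d:=H^2$. Cutting $V$ by two general hyperplanes gives $d$ points in linearly general position in $\P^6$. Castelnuovo's estimates \cite[Chapter III]{ACGH} then give
\[27\ge h_V(2)\ge9+8+\min(d,13).\]
So $d\le10$. A general hyperplane section $C\subset X$ is a smooth irreducible curve with $h^0(H|_C)\ge8$. By Clifford's theorem $H|_C$ is non-special, so $C$ has genus $g\le d-7\le3$.

An irreducible curve of degree at most $4$ spans at most a $\P^4$. Hence \eqref{eq:split} holds for any class $D$ that has $h^0(D)\geq2$, an irreducible member, and $H\cdot D\le4$. We now find an invariant class of this kind.

If $g\ge2$, then $h^0(K_X+H)\ge g\geq 2$ by regularity, and $H\cdot(K_X+H)\le4$. Take for $D$ the moving part of $|K_X+H|$ or, if that is composed with a pencil, the class of the pencil. The pencil is linear since $X$ is regular.

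If $g\le1$ and $K_X+H$ is nef, then $g=1$, and $K_X+H$ is numerically trivial by the Hodge index theorem. So $X$ is a weak del Pezzo surface of degree $d\ge8$.

If $K_X+H$ is not nef, it is negative on a $K_X$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, since the resolution is minimal and so $H$ is positive on such curves.

In both of the last two cases $X$ is $\P^2$ or a $\P^1$-bundle over $\P^1$. A line or a fibre $D$ satisfies $H\cdot D\le-K_X\cdot D\le3$. Its class is invariant because $|A|$ is odd.
\end{proof}

\section{Automorphic forms of small weight: proof of vanishing}
\label{section:main}

\subsection{The classification}
We use the following facts from \cite{PY,PYadd,CS,CScode}, with the names of \cite{CScode}. Tables of the homology groups can also be found in \cite{GKS,LY,Stover}.

Every fake projective plane is $S=\B^2/\Pi$, where $\Pi$ has index $N$ in one of $28$ groups $\bG$, called classes, and $A_S=N_{\bG}(\Pi)/\Pi$. Each $\bG$ is the normalizer of a principal arithmetic subgroup. So $\bG=\Pi_K$ as in Section~\ref{section:ball}, with $n=3$ and $v$ the place at which $\DD$ ramifies. Put $\Lambda:=\Pi_{K_1}$.

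For the pairs $(k,\ell)$ called $\CC_2$ and $\CC_{18}$ one has $\bG/\Lambda\simeq(\Z/3)^2$. In all other classes $\bG/\Lambda\simeq\Z/3$. In these classes also $\mu_3(F)=1$, because $F$ is $\Q_3$ or $\Q_5$ or has residue field $\F_2$. The fifty groups are listed in Table A, where ``cyclic'' includes the trivial group.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(k,\ell)$ & $N$ & $\Pi$ & $\#\Pi$ & $A_S$ & $3$-part of $H_1(S,\Z)$\\
\hline
not $\CC_2,\CC_{18}$ & $1$ & $\bG$ & $6$ & $1$ & cyclic\\
 & $3$ & $\Lambda$ & $14$ & $\Z/3$ & cyclic\\
 & $3$ & others & $10$ & $1$ or $\Z/3$ & cyclic\\
 & $21$ & $D_32_7$ & $3$ & $G_{21}$ & $0$\\
 & $21$ & $D_3X_7,\ D_37_7,\ D_37_7'$ & $3$ & $\Z/3$ & $0$\\
 & $21$ & $7_{21}$ & $2$ & $1$ & $\Z/3$\\
\hline
$\CC_2,\CC_{18}$ & $9$ & $d_3D_3$ & $3$ & $(\Z/3)^2$ & $0$\\
\hline
$\CC_2$ & $9$ & $(d^iD)_3X_3,\ i=0,1,2$ & $3$ & $\Z/3$ & $\Z/9$\\
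 & $9$ & $d_3X_3',\ X_9$ & $2$ & $1$ & $(\Z/3)^2$\\
\hline
$\CC_{18}$ & $3$ & $(d^iD)_3,\ i=0,1,2$ & $3$ & $\Z/3$ & $\Z/3$\\
 & $1$ & $\bG$ & $1$ & $1$ & $(\Z/3)^2$\\
\hline
\end{tabular}

\medskip
Table A
\end{table}

A group $\bG$ with $N=3$ contains at most three conjugacy classes of groups $\Pi$. The class $(a=7,p=2,\emptyset)$ consists of $D_32_7$, $7_{21}$ and $D_3X_7$, the last of which has $H_1=\Z/14$. The class $(a=7,p=2,\{7\})$ consists of $D_32_7$, $7_{21}$, $D_37_7$ and $D_37_7'$. The five groups in the two rows marked $\CC_2$ lie in the class $(\CC_2,p=2,\emptyset)$. The planes in the last two rows have no cubic root of $\omega_S$ (see \cite{PYadd,LY}).

\begin{lemma}\label{lemma:seven}
The two groups $7_{21}$ and the groups $D_37_7$, $D_37_7'$ have the form $\Pi_{K'}$ with $K'\subset K$.
\end{lemma}

\begin{proof}
The two classes in question correspond to the two types of maximal parahoric subgroups at the ramified prime $7$. Reduction at $7$ gives a map $\rho:\bG\to Q$, where $Q$ is $SO_3(\F_7)$ or $SL_2(\F_7)$, of order $16\cdot21$. By strong approximation $\rho(\Lambda)=Q$.

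Torsion elements of $\bG$ have order dividing $21$. Those of $\Lambda$ have order dividing $7$, since $D_32_7\subset\Lambda$. The group $\ker\rho$ lies in a pro-$7$ group, in which every eigenvalue $\lambda$ satisfies $(\lambda-1)^2\equiv0\bmod\sqrt{-7}$. No primitive $7$th root of unity does so. Hence $\ker\rho$ is torsion-free.

Thus the preimage in $\bG$ of a Sylow $2$-subgroup of $Q$ is torsion-free of index $21$. For $Q=SL_2(\F_7)$, the same holds for the preimages in $\Lambda$ of the two conjugacy classes of subgroups of index $7$. All these groups have the form $\Pi_{K'}$. They have $b_1=0$ by Rogawski's theorem on congruence subgroups \cite[Theorem 15.3.1]{Rogawski}, so they define fake projective planes.

The first group is not contained in $\Lambda$, so it is $7_{21}$. The other two lie in $\Lambda$ and are neither normal nor conjugate in $\bG$, so they are $D_37_7$ and $D_37_7'$.
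\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{theorem:main}
Let $S$ be a fake projective plane.
\begin{enumerate}
\item If $\omega_S$ has a cubic root, then it has a cubic root $\OO_S(1)$ such that $\OO_S(1)$ and $\OO_S(2)$ are acyclic. Thus $\OO_S,\OO_S(-1),\OO_S(-2)$ is an exceptional collection.
\item If the group of $S$ is neither $(\CC_2,p=2,\emptyset,d_3X_3')$ nor $(\CC_2,p=2,\emptyset,X_9)$, then every cubic root has this property.
\item If $A_S\ne1$, then $H^0(S,\OO_S(2)\otimes\varepsilon)=0$ for every cubic root $\OO_S(1)$ and every $A_S$-invariant torsion line bundle $\varepsilon$ of order prime to $3$.
\item Each of the eight planes in the last two rows of Table A has an exceptional collection $\OO_S,M^{-1},M^{-2}$, where $M$ is a line bundle of degree $1$.
\end{enumerate}
\end{theorem}

For $|A_S|\ge9$ there is no $3$-torsion in $\Pic S$, and (1)--(3) are the main theorem of \cite{GKS}. We take this case as known.

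\begin{proof}
In (1) and (2) we only need to show that $H^0(S,\OO_S(2))=0$. Below $\varepsilon$ is as in (3) if $A_S\ne1$, and trivial otherwise. It descends to a line bundle of the same order on $[S/A_S]$.

In Steps 1--4 the pair $(k,\ell)$ is not $\CC_2$ or $\CC_{18}$, so the standard root $L$ is defined on $Y=[\B^2/\bG]$. If $\Pi\not\subset\Lambda$, then $T:=S\times_YY_1$ is a connected cyclic triple cover of $S$. By Table A it is the only one. So in this case \emph{every cubic root on $S$ pulls back to $L$ on $T$}.

\smallskip
\emph{Step 1: $N=1$, or $\Pi=7_{21}$.} Here $\Pi\not\subset\Lambda$, and $T=Y_{K'}$ for some $K'$, by \eqref{eq:K1} and Lemma~\ref{lemma:seven}. So $H^0(T,L^2)=0$ by Corollary~\ref{cor:ball}.

\smallskip
If $N=3$ or $21$, the class contains a plane with an automorphism of order $3$. This automorphism has a fixed point by the Lefschetz formula. So $\bG$ has an element of order $3$, and Section~\ref{subsection:galois} applies in Steps 2--4.

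\smallskip
\emph{Step 2: $N=3$ and $S=Y_1$.} The cubic roots are the bundles $L\otimes\tau$ with $\tau^3\simeq\OO$. We claim that
\begin{equation}\label{eq:step2}
H^0(Y_1,L^2\otimes\tau\otimes\varepsilon)=0
\end{equation}
for all such $\tau$ and all $\varepsilon\in\Pic Y$ of finite order prime to $3$.

The bundles $\tau$ form a group of order at most $3$. So each of them is fixed by $\theta^2$ and by $\bG/\Lambda$, and has three descents to $Y$. If $\tau$ is non-trivial, then $h^2(Y_1,\tau)=1$ by (b). So exactly one descent has $H^2\neq0$, and this descent is fixed by $\theta^2$. Thus in all cases $\tau$ has a steady descent. By Proposition~\ref{prop:galois}, the space in \eqref{eq:step2} has dimension divisible by $3$. By (c) it is zero.

\smallskip
\emph{Step 3: $N=3$ and $\Pi\ne\Lambda$.} We must show that $H^0(T,L^2\otimes\varepsilon)=0$. If $f:S\to Y$ is Galois, then $Y=[S/A_S]$ and $T\to Y_1$ is cyclic. So our space is a sum of three spaces of the form \eqref{eq:step2}.

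Otherwise $A_S=1$. The cover $T\to Y_1$ is not Galois either, because the symmetric group on three letters has no quotient of order $3$. Now $\theta$ permutes the \'etale covers of $Y$ that are fake projective planes. It fixes $Y_1$, and there are at most two others. Hence $\theta^2$ fixes $f$, and $f_*\OO_S$ is steady. So $3$ divides $h^0(Y_1,L^2\otimes f_*\OO_S)=h^0(T,L^2)$. This number is at most $2$ by Corollary~\ref{cor:triple} and \eqref{eq:step2}, so it is zero.

\smallskip
\emph{Step 4: $N=21$ and $A_S=\Z/3$.} There is no $3$-torsion in $H_1(S,\Z)$, so $\Pi\subset\Lambda$ and $L$ is the only cubic root. The cover $f:[S/A_S]\to Y$ has degree $7$, and its pullback to $Y_1$ is $S$. Hence
\[H^0(S,L^2\otimes\varepsilon)=H^0(Y_1,L^2\otimes f_*\varepsilon).\]
By Proposition~\ref{prop:galois}(1) and (c), it suffices to show that $f_*\varepsilon$ is steady.

For $D_37_7$ and $D_37_7'$, Lemma~\ref{lemma:seven} shows that $[S/A_S]$ has the form $Y_{K'}$. So Proposition~\ref{prop:galois}(2) applies.

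The group $D_3X_7$ is the only one in its class with $A_S=\Z/3$, so $\theta$ fixes $f$. Its characters of order $7$ come from $\Lambda/D_32_7\simeq\Z/7$. They are not $A_S$-invariant, because $\bG/D_32_7=G_{21}$ is not abelian. So $\varepsilon$ is trivial or is the unique line bundle of order $2$ on $[S/A_S]$. In both cases $\theta$ fixes $f_*\varepsilon$.

\smallskip
\emph{Step 5: $\CC_2$ and $A_S=\Z/3$.} Let $\Pi_0:=d_3D_3$, $S_0:=\B^2/\Pi_0$ and $A:=\bG/\Pi_0\simeq(\Z/3)^2$. Let $L_0$ be the cubic root on $S_0$. By \cite{GKS}, the action of $A$ on $\omega_{S_0}$ lifts to an action of the Heisenberg group $H_3$ on $L_0$, in which the centre acts by non-trivial scalars.

The group $\Delta:=N_{\bG}(\Pi)$ has index $3$ in $\bG$. It does not contain $\Pi_0$, since $\Pi_0\neq\Pi$ and $\Pi_0$ has no quotient of order $3$. So $T:=\B^2/(\Delta\cap\Pi_0)$ is a triple cover of $S_0$, which is not Galois for the same reason. The action of $A=\Delta/(\Delta\cap\Pi_0)$ on $S_0$ lifts to $T$.

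By Table A the group $\Pi$ does not map onto $A$. Hence $S=T/A'$ for a subgroup $A'\subset A$ of order $3$. The three lifts of $A'$ to $H_3$ descend $L_0|_T$ to three different cubic roots on $S$. By Table A there are no others.

Next, $H_1(S/A_S,\Z)=\Z/6$ and $H_1(S_0/A,\Z)=\Z/2$ (see the tables in \cite{LY,GKS}). So $\varepsilon$ comes from a character $\varepsilon_0$ of $\bG$ of order at most $2$. We obtain
\[H^0(S,\OO_S(2)\otimes\varepsilon)\subset H^0(T,L_0^2\otimes\varepsilon_0).\]
The space on the right is a representation of $H_3$ with non-trivial central character, so its dimension is divisible by $3$. Since $H^0(S_0,L_0^2\otimes\varepsilon_0)=0$, this dimension is at most $2$ by Corollary~\ref{cor:triple}. So it is zero. This completes the proof of (2) and (3).

\smallskip
\emph{Step 6: the groups $d_3X_3'$ and $X_9$.} Here $\Pic S$ contains a subgroup $\Theta\simeq(\Z/3)^2$. If $M$ is a cubic root, so are all $M\otimes\tau$ with $\tau\in\Theta$. Their squares run through the coset $M^2\otimes\Theta$. By Proposition~\ref{prop:nine} one of these squares has no sections. This completes the proof of (1).

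\smallskip
\emph{Step 7: the last two rows of Table A.} We have $\Pi\supset\Lambda$: for $N=3$ the group $\Pi$ would otherwise map onto $(\Z/3)^2$. So $S=[\Omega/\Gamma]$ for a subgroup $\Gamma\subset\Gamma_K$. By Theorem~\ref{theorem:drinfeld} it suffices to construct a lifting $s$ of $\Gamma_K$ and to put $M:=L_s$.

Let $\widetilde\Gamma$ be the preimage of $\Gamma_K$ among the $k$-points of the unitary group. As the degree is odd, it is an extension of $\Gamma_K$ by $\ell^1:=\{z\in\ell\mid z\bar z=1\}$.

In these classes $k=\Q(\sqrt6)$ and $\ell=k(\sqrt{-3})$. At the place $u$ above $2$, which is inert in $\ell$, the group $K$ fixes a non-hyperspecial vertex of the Bruhat--Tits tree. So $\widetilde\Gamma$ preserves a chain of lattices in $\ell_u^3$ with a successive quotient of dimension one over $\F_4$. The action on this quotient is a character $\widetilde\Gamma\to\F_4^*$ which is bijective on $\mu_3\subset\ell^1$.

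The kernel of this character is therefore an extension of $\Gamma_K$ by a subgroup $U\subset\ell^1$ of index $3$ with no element of order $3$. Choose a homomorphism $r:\ell^1\to\bF^*$ with $r(z^3)=z$ for $z\in U$. On this kernel the map $g\mapsto g/r(\det g)$ factors through $\Gamma_K$. Its determinant has finite order, because $\ell^1/U^3$ has finite exponent. This is the required lifting, and (4) follows.
\end{proof}

\begin{remark}
The proof gives an exceptional collection of three line bundles on every plane outside Step 6, and on those in Step 6 that have a cubic root. According to \cite{PYadd} both pairs in Step 6 have one. We have not used this, and there is a reason for caution about $X_9$.

Suppose that a group $\Pi$ from Step 6 maps onto $A$ and has the non-abelian group $\Z/9\rtimes\Z/3$ as a quotient. A cubic root would make $H_3$ a quotient of $\Pi$ too. The Baer sum or difference of these two central extensions of $A$ is $\Z/9\times\Z/3$, which would then be a quotient of $H_1(S,\Z)$. This contradicts Table A, so such a plane has no cubic root.

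The computations of M.~Stover for the group $\Gamma_{37}$ in \cite{Stover} indicate that this applies to $X_9$, but we have not checked them independently. If it does, then $d_3X_3'$ is the only pair for which the acyclicity of \emph{every} cubic root remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACGH}
E. Arbarello, M. Cornalba, P. Griffiths, J. Harris: \emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem{CS}
D. Cartwright, T. Steger: \emph{Enumeration of the $50$ fake projective planes}, C. R. Acad. Sci. Paris, Ser. I, \textbf{348} (2010), 11--13.

\bibitem{CScode}
D. Cartwright, T. Steger: \url{http://www.maths.usyd.edu.au/u/donaldc/fakeprojectiveplanes/}

\bibitem{Fakhruddin}
N. Fakhruddin: \emph{Exceptional collections on $2$-adically uniformised fake projective planes}, Math. Res. Lett., \textbf{22} (2015), 43--57.

\bibitem{GKS}
S. Galkin, I. Karzhemanov, E. Shinder: \emph{On automorphic forms of small weight for fake projective planes}, arXiv:1602.06107.

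\bibitem{GKMS}
S. Galkin, L. Katzarkov, A. Mellit, E. Shinder: \emph{Derived categories of Keum's fake projective planes}, Adv. Math., \textbf{278} (2015), 238--253.

\bibitem{GK1}
E. Grosse-Kl\"onne: \emph{Integral structures in automorphic line bundles on the $p$-adic upper half plane}, arXiv:1408.3342.

\bibitem{GK2}
E. Grosse-Kl\"onne: \emph{Integral structures in the $p$-adic holomorphic discrete series}, arXiv:1408.3350.

\bibitem{Hirzebruch}
F. Hirzebruch: \emph{Automorphe Formen und der Satz von Riemann--Roch}, Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958, 129--144.

\bibitem{Ito}
T. Ito: \emph{Weight-monodromy conjecture for $p$-adically uniformized varieties}, Invent. Math., \textbf{159} (2005), 607--656.

\bibitem{Junger}
D. Junger: \emph{Cohomologie analytique des arrangements d'hyperplans}, Algebra Number Theory, \textbf{17} (2023), 1--43.

\bibitem{Keum}
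J. Keum: \emph{A vanishing theorem on fake projective planes with enough automorphisms}, Trans. Amer. Math. Soc., \textbf{369} (2017), 7067--7083.

\bibitem{Kurihara}
A. Kurihara: \emph{Construction of $p$-adic unit balls and the Hirzebruch proportionality}, Amer. J. Math., \textbf{102} (1980), 565--648.

\bibitem{LY}
C.-J. Lai, S.-K. Yeung: \emph{Exceptional collection of objects on some fake projective planes}, arXiv:2108.02412.

\bibitem{Mumford}
D. Mumford: \emph{An algebraic surface with $K$ ample, $K^2=9$, $p_g=q=0$}, Amer. J. Math., \textbf{101} (1979), 233--244.

\bibitem{Mustafin}
G. Mustafin: \emph{Nonarchimedean uniformization}, Math. USSR Sb., \textbf{34} (1978), 187--214.

\bibitem{PY}
G. Prasad, S.-K. Yeung: \emph{Fake projective planes}, Invent. Math., \textbf{168} (2007), 321--370.

\bibitem{PYadd}
G. Prasad, S.-K. Yeung: \emph{Addendum to ``Fake projective planes''}, Invent. Math., \textbf{182} (2010), 213--227.

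\bibitem{PY4}
G. Prasad, S.-K. Yeung: \emph{Arithmetic fake projective spaces and arithmetic fake Grassmannians}, arXiv:math/0602144.

\bibitem{RZ}
M. Rapoport, Th. Zink: \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies, \textbf{141}, Princeton, 1996.

\bibitem{Rogawski}
J. Rogawski: \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Studies, \textbf{123}, Princeton, 1990.

\bibitem{Stover}
M. Stover: \emph{Algebraic fundamental groups of fake projective planes}, J. Eur. Math. Soc., \textbf{28} (2026), 3623--3652.

\bibitem{Varshavsky}
Y. Varshavsky: \emph{$p$-adic uniformization of unitary Shimura varieties}, Publ. Math. IH\'ES, \textbf{87} (1998), 57--119.

\end{thebibliography}

\end{document}
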